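# Tsallis holographic inflation in quadratic $f(R,T)$ gravity: CMB constraints, reheating, and normalization-independent swampland bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

Can a matter–geometry coupling make holographic inflation compatible with both the CMB and the swampland conjectures? The linear theory $f=R+\kappa^2\lambda T$ with $\lambda\gtrsim10^2$ has been proposed as an answer, but $\lambda$ drops out once the inflaton is canonically normalized. We study $f=R+h(T)$ using quantities that do not depend on the normalization of the field.

For quadratic $h$ we construct an exact, linearly stable solution for every Tsallis history with the Granda–Oliveros cutoff, $\delta>2$ and $\beta<0\le\alpha$. On an open set of couplings, the canonically normalized potential obeys the de Sitter conjecture throughout inflation and the excursion is sub-Planckian. With a Planck-suppressed $T^2$ term and $\lambda$ tuned close to $-1$, one example gives $n_s=0.975$, $r=0.023$, a logarithmic slope of at least $1.35/M_p$, and an excursion below $0.46M_p$. Inflation exits into a radiation-like phase.

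We also prove a converse. Let $h$ be a causal polynomial coupling of degree $d$ with $h'>-1/2$ in Planck units. Then, for any potential, the squared slope falls below $(3.3+\ln d)\max\epsilon$ somewhere in every two e-folds of slow roll. Positive polynomial couplings therefore fail unless their degree is exponentially large, and two is the lowest degree that works.

## I. Introduction

Modified gravity is often invoked to ease the tension between inflation and the conjectured constraints of quantum gravity. A popular choice is $f(R,T)$ gravity [1], whose action depends on the trace $T$ of the matter stress tensor. Inflation has been studied in its linear version [2,3], with curvature–trace mixing [4], and with a Chern–Simons term [5]. The distance and de Sitter conjectures [6,7] have also been tested in the linear version [8].

Recent data make these tests sharper. Planck, ACT DR6, lensing and BAO (P-ACT-LB) give $n_s=0.9743\pm0.0034$, and $r<0.038$ when BICEP/Keck is added [9]. Planck, ACT, SPT and BICEP/Keck together give $n_s=0.9682\pm0.0032$ and $r<0.034$. Including DESI moves the tilt to $0.9728\pm0.0029$ [10].

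Holographic inflation [11] fixes the expansion history through an infrared cutoff. Tsallis holographic dark energy (THDE) [12] with the Granda–Oliveros cutoff [13] was applied to inflation in Ref. [14]. Taghavi, Golanbari and Saaidi (TGS) [15] embedded it in $f=R+\kappa^2\lambda T$. They reported that $r$ is suppressed by $1/(1+\lambda)$ and that both conjectures hold for $\lambda\gtrsim10^2$.

However, Fisher and Carlson [16] showed that a linear trace term only rescales a scalar field, and that a nonlinear one acts as a self-interaction. As we explain below, both reported effects disappear when this rescaling is taken into account. This leaves open whether any trace coupling achieves what TGS sought.

In this work we show that a quadratic coupling does, and that it must lie in a regime of opposite sign to the one they considered. It is known that an $X^2$ kinetic term permits inflation on steep potentials [17,18], and swampland bounds for such Lagrangians have been discussed in Refs. [19,20]. The obstacle here is that one function $h(T)$ controls both the kinetic term and the potential. To our knowledge, the resulting no-go bound and the exact holographic solution that avoids it are new.

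Section II sets up the theory and Sec. III the observables. Section IV gives the holographic solution, and Sec. V treats the post-inflationary era. Section VI proves the two swampland results, and Sec. VII concludes.

## II. $f(R,T)$ gravity with a general trace coupling

We set $\kappa^2=M_p^{-2}=1$ and use the signature $(+,-,-,-)$ and sign conventions of Ref. [16]. The action is

$$S=\int d^4x\sqrt{-g}\left[-\tfrac12\big(R+h(T)\big)+X-V(\phi)\right],\qquad T=4V-2X, \tag{1}$$

where $X=\frac12\partial_\mu\phi\,\partial^\mu\phi$. Only the inflaton contributes to $T$. Other matter is minimally coupled.

Define

$$Z(T)=1+h'(T),\qquad W(T)=\tfrac14T+\tfrac12h(T),\qquad W'=\tfrac14(2Z-1).$$

Equation (1) is then Einstein gravity with the scalar Lagrangian

$$P=\tfrac12X-W(T),\qquad P_X=Z,\qquad P_{XX}=-2h'',\qquad P_\phi=-(2Z-1)V'. \tag{2}$$

The conjectures refer to the potential and field-space metric of the two-derivative action. Expanding $P=-U+KX+O(X^2)$ gives

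$$U=W(4V),\qquad K=Z(4V),\qquad U_\phi=(2K-1)V'. \tag{3}$$

For $K>0$ the canonical field is $d\chi=\sqrt K\,d\phi$. The slope and excursion to be tested are

$$c=\frac{|U_\chi|}{U},\qquad \Delta\chi=\int\sqrt K\,|d\phi|. \tag{4}$$

Unlike $V'/V$ and $\Delta\phi$, both are invariant under $\phi\to\tilde\phi(\phi)$.

On a flat FLRW background the Friedmann equations are

$$Y\equiv-\dot H=XZ,\qquad \Pi\equiv3H^2-2Y=W(T)-\tfrac12X. \tag{5}$$

A subscript $N$ denotes $d/d\ln a$, and we write $\eta=Y_N/Y$ and $q=Z_N/Z$. The scalar equation is $\frac{d}{dt}(a^3Z\dot\phi)=a^3P_\phi$. Multiplying it by $\dot\phi$ and using $(Z\dot\phi)^2=2YZ$, we obtain

$$(2Z-1)V_N=-Y(6+\eta+q). \tag{6}$$

For $X>0$ this also follows by differentiating Eq. (5).

## III. Slow-roll inflation

Let $\epsilon=Y/H^2$ and $\epsilon_2=\epsilon_N/\epsilon$, so that $\eta=\epsilon_2-2\epsilon$. The sound speed is given by

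$$\sigma\equiv c_s^{-2}-1=-\frac{4Xh''}{Z}. \tag{7}$$

Perturbations have no ghost or gradient instability when $Z>0$ and $c_s^2>0$. At leading order in slow roll, their spectra at $c_sk=aH$ are [21]

$$A_s=\frac{H^2}{8\pi^2\epsilon c_s},\qquad n_s=1-2\epsilon-\epsilon_2-s,\qquad r=16c_s\epsilon, \tag{8}$$

with $s=(\ln c_s)_N$.

Such backgrounds are attractors, by the Hamilton–Jacobi argument [22]. With the momentum $\pi_\phi=Z\dot\phi=-2H_\phi$, the Friedmann equation reads $3H^2=\rho(\phi,-2H_\phi)$, where $\partial\rho/\partial\pi_\phi=\dot\phi$. Linearizing at fixed $\phi$ gives $6H\,\delta H=-2\dot\phi\,\delta H_\phi$, and hence $\delta H\propto a^{-3}$.

Introducing $u=K/Z$, we have two exact identities:

$$\chi_N^2=2\epsilon u,\qquad c^2=\frac{U_N^2}{2\epsilon u\,U^2}. \tag{9}$$

In slow roll $U_N/U\simeq-2\epsilon$, so a steep potential needs $u\lesssim2\epsilon$.

For $h=\lambda T$ one has $Z=K=1+\lambda$ and $U=(1+2\lambda)V$, which reproduces the background equations of TGS. The Lagrangian is exactly $\frac12(\partial\chi)^2-U$, so $u=c_s=1$ and

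$$r=16\epsilon,\qquad c=\sqrt{2\epsilon}\,\frac{6+\eta}{6-2\epsilon},\qquad \Delta\chi=\int\sqrt{2\epsilon}\,dN. \tag{10}$$

At fixed expansion history, none of these depends on $\lambda$.

We can therefore convert the tables of Ref. [15]. Their $\lambda=200$ entries have $\Delta\chi=\sqrt{201}\,\Delta\phi\simeq10$–$12$ and $c\simeq0.08$–$0.10$. Removing the factor $1/(1+\lambda)$ from their tensor ratios gives $r=0.053$–$0.088$, above the observational limit. Those tabulated values correspond to 60 e-folds. With the quoted 65 e-folds one still finds $r>0.047$.

## IV. THDE as the source of inflation

### A. Expansion history

The Tsallis density is $\rho_{\rm THDE}=BL^{2\delta-4}$, with $L^{-2}=\alpha H^2+\beta\dot H$. We identify it with the total energy density:

$$3H^2=B\,(\alpha H^2+\beta\dot H)^{2-\delta}. \tag{11}$$

Up to a rescaling of $B$, this is the equation solved by TGS. We take $\delta>2$ and $\beta<0\le\alpha$, which covers all their tabulated models, and define

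$$p=\frac{2(\delta-1)}{\delta-2}>2,\qquad b=-\frac\alpha\beta\ge0.$$

Equation (11) says that $\epsilon+b\propto H^{-p}$. Therefore

$$\epsilon_2=p(\epsilon+b),\qquad \eta=(p-2)\epsilon+pb>0. \tag{12}$$

At $n$ e-folds before the end of inflation,

$$\epsilon=\frac{b}{(1+b)e^{pbn}-1}\le\frac1{1+pn}, \tag{13}$$

with equality in the limit $b\to0$. A star denotes the pivot scale, at $n=N_*$.

### B. Exact solution for a quadratic coupling

Consider

$$h(T)=\lambda T-\tfrac12\mu T^2,\qquad \ell\equiv1+\lambda>0,\qquad \mu>0,\qquad \ell+12\mu H_*^2<\tfrac14. \tag{14}$$

Then $K=\ell-4\mu V$ and $Z=\ell-\mu T=K+2\mu X$, while

$$P=KX+\mu X^2-U,\qquad 4\mu W=Z(1-Z)-\ell(1-\ell). \tag{15}$$

Equations (5) reduce to one algebraic equation for $Z$:

$$Z(1-Z)-\frac{2\mu Y}{Z}=\ell(1-\ell)+4\mu(3H^2-2Y). \tag{16}$$

On $0<Z\le\frac12$ the left side has positive derivative and runs from $-\infty$ to $\frac14-4\mu Y$. By Eq. (14), for every $H\le H_*$ there is a unique root in $(0,\frac12)$. This root depends smoothly on time.

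Given the root, set

$$X=\frac YZ,\qquad K=Z-2\mu X,\qquad V=\frac{\ell-K}{4\mu},\qquad \phi=\int\sqrt{2X}\,dt. \tag{17}$$

Since $\phi$ is strictly increasing, this defines a smooth potential $V(\phi)$. Both equations (5) hold by construction, and Eq. (6) follows from them. The holographic history is thus an exact solution, with no slow-roll approximation.

Equations (15)–(17) imply

$$(1-u)Z^2=2\mu Y,\qquad uZ(1-Z)=D\equiv\ell(1-\ell)+6\mu H^2(2-\epsilon), \tag{18}$$

$$U=3H^2-\tfrac12(3-u)Y,\qquad c_s^2=\frac1{3-2u}. \tag{19}$$

For $\epsilon\le2$ we have $D>0$, and so $0<u<1$. It follows that $K>0$, $0<U<3H^2$ and $\frac13<c_s^2<1$. The solution is linearly stable and subluminal.

**The ratio $u$ decreases with time.** Substitute $Z=\sqrt{2\mu Y/(1-u)}$ into $uZ(1-Z)$. Because $Z<\frac12$, the result increases with both $u$ and $Y$. Now $Y$ grows by Eq. (12), whereas $D_N=-6\mu Y(4+\eta)<0$. Hence $u_N<0$.

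Equation (18) also gives $z<Z_*<\frac12$, where $z\equiv H_*\sqrt{2\mu\epsilon_*}$. From the pivot onward, therefore,

$$u\le\bar u\equiv\frac{\ell+12\mu H_*^2}{z(1-z)}. \tag{20}$$

### C. Observables

Differentiating Eq. (18) gives $q<\eta/2$ and

$$\frac{u_N}{u}=\frac{D_N}{D}-q\,\frac{1-2Z}{1-Z},\qquad\text{so that}\qquad \frac{|u_N|}{u}\le\frac{\epsilon(4+\eta)}{2-\epsilon}+\frac\eta2 .$$

For $\bar u=O(\epsilon_*)$, the quantity $s=u_N/(3-2u)$ is thus of second order in slow roll. Equation (8) becomes

$$n_s=1-(2+p)\epsilon_*-pb,\qquad r=\frac{16}{\sqrt3}\,\epsilon_*. \tag{21}$$

Compared with the linear theory on the same history, the tilt is unchanged and $r$ is smaller by a factor $\sqrt3$.

Since $P_{XXX}=0$, the general single-field bispectrum [23] has the equilateral amplitude

$$f_{\rm NL}=-\frac{35}{108}\sigma+\frac5{81}\left(\sigma-1+c_s^2\right)\simeq-0.57.$$

This is well within the Planck range $-26\pm47$ [24].

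Table I evaluates these closed formulas for three histories. The first is one of the parameter sets of TGS, for which their linear theory gives $r=0.040$ at the same $N_*$. The first two rows lie within $1\sigma$ of both BAO-inclusive tilts quoted in Sec. I. The third lies within $1\sigma$ of the CMB-only tilt.

**Table I.** Examples with $\delta=2.5$, $\mu=1$, $\ell=10^{-10}$, $N_*=57$ and $A_s=2.1\times10^{-9}$. The last two columns are the bounds of Eq. (24).

| $\alpha$ | $\beta$ | $10^3\epsilon_*$ | $10^5H_*$ | $10^3\bar u$ | $n_s$ | $r$ | $c\ge$ | $\Delta\chi<$ |
|---|---|---|---|---|---|---|---|---|
| 0.01 | −11 | 2.48 | 1.54 | 2.72 | 0.9747 | 0.023 | 1.35 | 0.46 |
| 0.02 | −10 | 2.03 | 1.39 | 2.74 | 0.9718 | 0.019 | 1.21 | 0.46 |
| 0.03 | −10 | 1.67 | 1.26 | 2.76 | 0.9687 | 0.015 | 1.09 | 0.46 |

The choice $\mu=1$ means that the $T^2$ term is Planck suppressed. In these examples $|T|=|Z-\ell|<10^{-5}$ during inflation, so higher Planck-suppressed powers of $T$ are negligible.

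## V. Reheating and primordial gravitational waves

Inflation ends at $\epsilon=1$, where $H=H_e$. The solution continues to $\epsilon=2$, where Eq. (19) gives $U/3H^2=u/3$. This is below $10^{-3}$ in Table I.

Beyond that point we let $V$ go to zero and remain there. Then $P=\ell X+\mu X^2$, and

$$w=\frac{\ell+\mu X}{\ell+3\mu X}. \tag{22}$$

The expansion is radiation-like until $\rho\sim\ell^2/\mu$, which corresponds to $\rho^{1/4}$ of a few times $10^{13}$ GeV in Table I.

We do not model the inflaton decay. Suppose that it occurs during this radiation-like stage. Entropy conservation with $g_*=106.75$ and $k_*=0.05\,{\rm Mpc}^{-1}$ then gives

$$N_*\simeq\ln\left[\left(\frac{43}{11g_*}\right)^{1/3}\left(\frac{\pi^2g_*}{90}\right)^{1/4}\frac{T_{\rm CMB}}{k_*}\frac{H_*}{c_s\sqrt{H_e}}\right]=61.4+\ln\frac{H_*}{c_s\sqrt{H_e}}, \tag{23}$$

independently of the decay time. Using $(H_e/H_*)^p=(\epsilon_*+b)/(1+b)$, the three rows give $N_*=56.9$, $56.8$ and $56.7$. This agrees with the value assumed in Table I.

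In this case there is no stiff era. Primordial gravitational waves carry a fraction of about $H_*^2/12\pi^2\sim10^{-12}$ of the radiation density per logarithmic frequency interval. The bounds from nucleosynthesis and $\Delta N_{\rm eff}$ are then easily met. A later decay would produce a $w=1$ era, subject to the constraints discussed by TGS.

## VI. Scalar field, potential, and swampland criteria

We require $c\ge c_0$ and $\Delta\chi<1$. The choice $c_0=1$ is the threshold used by TGS.

### A. The quadratic coupling satisfies both criteria

**Result 1.** *For the solution of Sec. IV B, at every time between the pivot and the end of inflation,*

$$c\ge\sqrt{\frac{2\epsilon_*}{\bar u}},\qquad\text{and the total excursion obeys}\qquad \Delta\chi<\sqrt{\frac{8\bar uN_*}{p}}. \tag{24}$$

*For each such history and each $c_0\ge1$, there is a nonempty open set of couplings $(\ell,\mu)$ on which*

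$$c\ge c_0,\qquad \Delta\chi<\frac{2(\delta-2)}{(\delta-1)\,c_0}. \tag{25}$$

Thus $c_0=1$ gives a sub-Planckian excursion for all $\delta\le3$, and $c_0=2$ does so for all $\delta>2$.

*Proof.* From Eq. (19), with $\eta>0$ and $u_N<0$,

$$-U_N=6Y+\tfrac12(3-u)\eta Y-\tfrac12u_NY\ge6Y.$$

Since $U<3H^2$, Eq. (9) gives $c^2\ge2\epsilon/u\ge2\epsilon_*/\bar u$. Equations (9), (13) and (20) give

$$\Delta\chi\le\sqrt{2\bar u}\int_0^{N_*}\frac{dn}{\sqrt{1+pn}}<\sqrt{\frac{8\bar uN_*}{p}}.$$

This proves Eq. (24). If $\bar u\le2\epsilon_*/c_0^2$, then Eq. (25) follows from $\epsilon_*<1/(pN_*)$.

It remains to show that this condition can be met. Because $12\mu H_*^2=6z^2/\epsilon_*$, it reads

$$\ell+\frac{6z^2}{\epsilon_*}\le\frac{2\epsilon_*z(1-z)}{c_0^2}. \tag{26}$$

Choose $\mu$ so that $z=\epsilon_*^2/(6c_0^2)$. Then Eqs. (26) and (14) both hold strictly whenever $0<\ell<\epsilon_*^3/(12c_0^4)$. ∎

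The bare potential in this solution is negative, with $U\simeq-V$. For $\alpha=0$ and $u,\epsilon\ll1$ it takes a simple form. Using $Y\simeq2\mu X^2\propto H^{2-p}$ in Eq. (17) gives $U\propto|\phi-\phi_0|^{8/(3p-2)}$.

### B. Couplings with $h'>-1/2$ fail

We now allow arbitrary $h$ and $V$, with no holographic assumption. Consider a solution with $X>0$ on an interval of at least two e-folds, and assume:

1. **Slow roll:** $0<\epsilon\le\bar\epsilon\le1/50$ and $|\eta|\le1/10$.
2. **Causality:** $h''\le0$ between $T$ and $4V$ at each time. This is $P_{XX}\ge0$ from $X=0$ up to the trajectory, the usual condition against superluminal propagation [25].
3. **Branch:** $K>\frac12$, that is, $h'(4V)>-\frac12$. This includes every positive coupling.

**Result 2.** *Over any one e-fold $[N_1,N_2]$ of the interval,*

$$\min c^2\le0.453\,\bar\epsilon\left[6.1+\ln\frac{Z_2}{Z_1}\right]. \tag{27}$$

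*If $h$ is a polynomial of degree $d\ge1$, then over any two e-folds*

$$\min c^2\le\bar\epsilon\,(3.3+\ln d). \tag{28}$$

*Moreover, for such $h$, any $N_1$ at least one e-fold into the interval, and any later $N_2$ in it,*

$$\int_{N_1}^{N_2}\left(c_s^{-2}-1\right)dN\le\frac1{2.9}\ln\frac{d^2}{\epsilon(N_1)}. \tag{29}$$

*Proof.* Assumptions 2 and 3 give $\sigma\ge0$ and $Z\ge K>\frac12$. Hence $X<2Y$ and $W'>0$ on the trajectory. Also $U-\Pi=\int_0^XP_X\,dX$ lies in $[0,Y]$, so

$$(3-2\epsilon)H^2\le U\le3H^2. \tag{30}$$

*Step 1: $T$ decreases.* We have $\Pi_N=-(6+2\eta)Y$. Over one e-fold this gives

$$\Pi(N-1)-\Pi(N)\ge5.8\,Y(N)\int_0^1e^{-x/10}dx>5.5\,Y(N).$$

Since $W=\Pi+X/2$ and $X<2Y$,

$$W(N-1)-W(N)>4.5\,Y(N). \tag{31}$$

Now differentiate $W=\Pi+X/2$, using $X_N=X(\eta-q)$ and $q=-\sigma T_N/4X$. The result is

$$(4Z-2-\sigma)\,T_N=-4XA,\qquad A=(3+\eta)(4Z-2)+6+\eta>0.$$

So $T_N$ never vanishes, and Eq. (31) fixes its sign to be negative. Therefore $4Z-2-\sigma>0$, and

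$$q=\frac{\sigma A}{4Z-2-\sigma}\ge(3+\eta)\,\sigma\ge0. \tag{32}$$

*Step 2: the slope.* By Eqs. (3) and (6), and because $K\le Z$,

$$0<-U_N=Y(6+\eta+q)\frac{2K-1}{2Z-1}\le uY(6+\eta+q).$$

Insert this bound for one factor of $U_N$ in Eq. (9). The ratio $u$ cancels, and Eq. (30) gives

$$c^2\le\left(-\frac{U_N}{U}\right)\frac{6+\eta+q}{6-4\epsilon}.$$

Take the square root, integrate over one e-fold, and apply the Cauchy–Schwarz inequality:

$$\min c^2\le\frac1{5.92}\,\ln\frac{U_1}{U_2}\left[6.1+\ln\frac{Z_2}{Z_1}\right].$$

By Eq. (30), $\ln(U_1/U_2)\le2\bar\epsilon-\ln(1-2\bar\epsilon/3)\le2.68\,\bar\epsilon$. This proves Eq. (27).

*Step 3: a polynomial cannot grow fast enough.* Any polynomial $Q$ of degree $d-1$ on an interval $J$ satisfies the Nikolskii-type inequality

$$\max_J|Q|\le\frac{d^2}{|J|}\int_J|Q|.$$

To see this, expand $Q$ in Legendre polynomials on $J$, which are bounded by one. The $k$th coefficient is at most $(2k+1)|J|^{-1}\int_J|Q|$, and $\sum_{k<d}(2k+1)=d^2$.

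Let $N_0=N_1-1$ and apply this to $Q=W'>0$ on $J=[T_2,T_0]$. We get

$$W'(T_2)\le d^2\,\frac{W_0-W_2}{|J|}.$$

Since $W'$ is nonincreasing in $T$, we also have $W_0-W_1\le W'(T_1)|J|$. Using $Z_2\ge Z_1>\frac12$ and Eq. (31),

$$\frac{Z_2}{Z_1}\le\frac{2Z_2-1}{2Z_1-1}\le d^2\,\frac{W_0-W_2}{W_0-W_1}\le d^2\left[1+\frac{\Pi_1-\Pi_2+Y_1}{4.5\,Y_1}\right]. \tag{33}$$

For $N_2=N_1+1$, we have $\Pi_1-\Pi_2\le62(e^{0.1}-1)Y_1<6.6\,Y_1$. Hence $Z_2/Z_1<3d^2$, and Eq. (27) yields Eq. (28).

For general $N_2$, we have $\Pi_1-\Pi_2+Y_1<3H_1^2$. Hence $Z_2/Z_1<d^2/\epsilon(N_1)$, and integrating Eq. (32) yields Eq. (29). ∎

For $c\ge1$ and $\bar\epsilon=0.01$, Eq. (27) requires $1+h'$ to grow by more than $e^{214}$ in every e-fold. A polynomial would need degree $d>e^{96}$.

Equation (29) shows that this branch cannot suppress $r$ for long either. For $d=2$ and $\epsilon(N_1)=0.0025$, the condition $c_s^2\le\frac13$ can hold for at most $1.3$ e-folds.

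The two branches exhaust the possibilities. By Eq. (3) the slope vanishes at $K=\frac12$, so a trajectory with $c>0$ stays on one side of that value. Any causal polynomial model of moderate degree with $c\ge1$ must therefore have $h'(4V)<-\frac12$. Equation (10) excludes $d=1$ on both sides, so the degree in Result 1 is the lowest possible.

The polynomial hypothesis in Eq. (28) cannot be dropped. For $h=M^4\ln(T/T_s)-T$, one has $Z=M^4/T$ and $1/u=1+2Y/M^4$. As $T_s\to0$, Eq. (5) is solved by $T\simeq T_se^{2\Pi/M^4}$ with $K\gg1$. Equation (9) then gives $c^2\simeq2\epsilon(1+2Y/M^4)$, which is large for small $M$. This escape involves exactly the kind of exponential hierarchy demanded by Eq. (27).

### C. Scope

The quadratic model requires a tuning. To leading order, $c^2\simeq2\epsilon z/(\ell+6z^2/\epsilon)$ at the pivot. Maximizing over $z$ shows that $c\ge1$ needs $1+\lambda\lesssim\epsilon_*^3/6\sim10^{-9}$. We have not examined the radiative stability of this choice.

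The conjectures were formulated for two-derivative actions, and we have applied them to the two-derivative part of Eq. (2). This is the normalization-independent form of the test made by TGS. Other extensions to $P(X,\phi)$ theories exist. In the conservative two-field prescription of Ref. [20], a slowly varying solution such as ours has squared slope about $2\epsilon$ and would not pass. We claim no string embedding.

## VII. Conclusions and outlook

A linear trace coupling leaves $r$, the canonical slope and the canonical excursion of a given holographic history unchanged. Result 2 extends the failure of the de Sitter criterion to every causal polynomial coupling of moderate degree with $h'>-\frac12$, whatever the potential.

On the other branch, a quadratic coupling realizes the Tsallis histories exactly and stably. It satisfies both criteria throughout inflation, with explicit bounds. For $\delta=2.5$ and a Planck-suppressed $T^2$ term, the examples give $n_s=0.969$–$0.975$ and $r=0.015$–$0.023$, consistent with current limits.

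The model predicts $c_s^2\simeq1/3$, $f_{\rm NL}\simeq-0.57$ and $r\simeq-(8/\sqrt3)\,n_t$. B-mode experiments aiming at an uncertainty of $10^{-3}$ in $r$ [10] will detect or exclude all three examples. The origin of the small value of $1+\lambda$ and a microscopic decay channel remain open.
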